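\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
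\newcommand{\bs}{\mathbf{s}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname{Res}}

\title[Multivariable integrals and completed $L$-functions]{Multivariable Rankin--Selberg integrals for $\GU(2,2)$ and $\SO_{2n+2}$ and products of completed $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cauchi and Gutierrez Terradillos showed that the integral of a generic cusp form on $\PGU_{2,2}$ or $\PGL_4$ against a Borel Eisenstein series on $\GSp_4$ is a product of two partial exterior square $L$-functions and an undetermined factor. We remove that factor. Every globally generic cuspidal representation contains a $K$-finite cusp form whose integral against the Eisenstein series of level one is exactly the product of the completed $L$-functions. We prove a version in $n$ variables for quasi-split $\SO_{2n+2}$ with arbitrary twists by Hecke characters, in which the Eisenstein series does not depend on the cuspidal representation. A residue gives an exact formula for a completed degree 5 $L$-function of $\GSp_4$.
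\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Rankin--Selberg integral usually represents an automorphic $L$-function only up to finitely many local integrals. These carry the conductor, the ramified Euler factors and the Gamma factors, and they have to be computed before the integral becomes an identity for the $L$-function itself. The problem is harder for integrals in several complex variables, such as those of Bump, Friedberg and Ginzburg \cite{BFG} and of Pollack and Shah \cite{PS}. In several variables the local integrals may have common zeros in codimension two, so their greatest common divisor need not be a sum of local integrals.

This article concerns the integral of Cauchi and Gutierrez Terradillos \cite{CG}. Let $F$ be a number field with adeles $\A$, and let $\Pi$ be a globally generic cuspidal automorphic representation of $\PGU_{2,2}(\A)$ or $\PGL_4(\A)$. For $\varphi\in\Pi$ and a normalized Borel Eisenstein series $E_B^*$ on $\GSp_4$, put
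\[
I^*(\varphi,s,z)=\int_{\PGSp_4(F)\backslash\PGSp_4(\A)}E_B^*(h,s,z)\,\varphi(h)\,dh .
\]
By \cite[Theorem 1.1]{CG}, this equals $L^\Sigma(s,\Pi,\wedge^2)L^\Sigma(z,\Pi,\wedge^2)I_\Sigma(\varphi,s,z)$. Here $\Sigma$ contains the ramified and archimedean places, and $I_\Sigma$ can be made non-zero at any given point.

Our first result removes $\Sigma$ and $I_\Sigma$. Let $\xi_F$ be the completed zeta function of $F$. From now on $E_B^*$ is the series of level one: its section is spherical at every place, and its normalizing factor is $\xi_F(2s)\xi_F(2z)\xi_F(s+z)\xi_F(s-z+1)$. Let $\Lambda(s,\Pi,\wedge^2)$ be the Langlands--Shahidi $L$-function, including the factors at all places and the conductor (see \S\ref{ss:L}).

\begin{theorem}\label{main1}
Every $\Pi$ as above contains a $K$-finite cusp form $\varphi^\circ$ such that
\[
I^*(\varphi^\circ,s,z)=\Lambda(s,\Pi,\wedge^2)\,\Lambda(z,\Pi,\wedge^2).
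\]
\end{theorem}

Up to isogeny, the two groups are $\SO_5\subset\SO_6$. We prove the theorem in every rank and with arbitrary twists. Let $n\geq1$, let $G$ be a quasi-split $\SO_{2n+2}$ with a generic character $\psi_G$, and let $H\subset G$ be the split $\SO_{2n+1}$ attached to $\psi_G$ in \S\ref{ss:groups}. Write $\bs=(s_1,\dots,s_n)$.

\begin{theorem}\label{main2}
Let $\chi=(\chi_1,\dots,\chi_n)$ be unitary Hecke characters of $F$. There is a normalized Borel Eisenstein series $E^*(h,\chi,\bs)$ on $H(\A)$, depending only on $\chi$ and spherical wherever $\chi$ is unramified, with the following property. Put
\[
I^*(\varphi,\chi,\bs)=\int_{H(F)\backslash H(\A)}E^*(h,\chi,\bs)\,\varphi(h)\,dh .
\]
Every globally $\psi_G$-generic cuspidal automorphic representation $\Pi$ of $G(\A)$ contains a factorizable $K$-finite cusp form $\varphi^\circ$ such that:
\begin{enumerate}
\item $I^*(\varphi^\circ,\chi,\bs)=e^{\ell(\bs)}\prod_{i=1}^n\Lambda(s_i,\Pi\otimes\chi_i)$ for a linear form $\ell$, and $\ell=0$ if $\chi$ is trivial;
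\item for every $K$-finite $\varphi\in\Pi$, the quotient $I^*(\varphi,\chi,\bs)/I^*(\varphi^\circ,\chi,\bs)$ is a polynomial in the $s_i$ and finitely many $q_v^{\pm s_i}$.
\end{enumerate}
\end{theorem}

Here $q_v$ is the size of the residue field at $v$. There is no condition on $F$, on the ramification, or on the archimedean components, and temperedness is not assumed. The Eisenstein series is chosen before $\Pi$, so the missing Euler factors cannot be inserted into the section. They all come from the cusp form. Theorem \ref{local} also determines which quotients occur in (2).

We return to $\PGU_{2,2}$, defined by a quadratic extension $E/F$. Let $J^*(\varphi,s)$ be the integral of $\varphi$ against the completed Siegel Eisenstein series of level one, and put $\Lambda_5(s)=\Lambda(s,\Pi,\wedge^2)/\xi_F(s)$. The next formula sharpens \cite[Theorem 1.2]{CG}, which has a partial $L$-function and uncomputed archimedean integrals.

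\begin{theorem}\label{main3}
The cusp form of Theorem \ref{main1} satisfies
\[
J^*(\varphi^\circ,s)=2\,\Lambda_5(1)\,\Lambda_5(s).
\]
Suppose that $\Pi$ occurs in the theta lift, in the sense of \cite{Mor}, of a globally generic cuspidal representation $\sigma$ of $\PGSp_4(\A)$. Then $\Lambda_5(1)\neq0$, and almost all Euler factors of $\Lambda_5$ are those of $L(s,\sigma,\mathrm{std}\otimes\chi_{E/F})$.
\end{theorem}

The integral of Theorem \ref{main2} is the $\SO_{2n+2}\times\GL_n$ integral of Ginzburg \cite{Gin} and Kaplan \cite{KapT}, with an Eisenstein series in place of the cusp form on $\GL_n$. Its unfolding, unramified computation and local functional equation \cite{Kap15} are thus not new. The closest result at ramified places is that of Kaplan \cite{Kap13}. In one variable and for tempered $p$-adic data, he identifies the greatest common divisor of the integrals with the $L$-factor, under a hypothesis on intertwining operators. Ishii and Stade \cite{IS} evaluate the real spherical integral for the neighbouring split pair $\SO_{2n}\times\GL_n$. Our model is the essential vector for general linear groups, due to Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS}, together with the archimedean results of Jacquet \cite{Jac} and Humphries \cite{Hum}.

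The proof has three steps. We first construct a section which is invariant under the normalized intertwining operators and generates every standard module in its family. This builds on the good sections of Piatetski-Shapiro and Rallis \cite{PSR}; see also \cite{BK}. We then show that the local integrals are polynomial multiples of the product of $L$-factors. At finite places this is a Laurent series argument in the manner of \cite{JPSS}. At archimedean places we prove an algebraic multiplicity one statement by counting spherical harmonics, which also govern the theory in \cite{Hum}. As in \cite{BP}, we use that both sides of the functional equation converge on the unitary axis. Finally we exclude common zeros. For non-tempered $p$-adic representations, a multiplicity theorem of M\oe glin and Waldspurger \cite{MW} shows that the ideal of integrals is principal near the relevant points, so that only divisors have to be excluded.

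We prove that $\varphi^\circ$ exists but give no formula for it. Like \cite{CG}, we do not treat similitude groups with general central character.

\section{Groups and \texorpdfstring{$L$}{L}-functions}

Induction is normalized. Over an archimedean field, Whittaker functionals are continuous on smooth vectors. Over a $p$-adic field, $K$-finite means smooth.

\subsection{Groups}\label{ss:groups}

Let $E$ be a quadratic \'etale $F$-algebra. Let $V$ be the orthogonal sum of $n$ hyperbolic planes $\langle e_i,e_{-i}\rangle$ and of $E$ with its norm form. Fix $e\in E^\times$ of trace zero. Put $G=\SO(V)$, and let $H$ be the stabilizer of $e$, a split $\SO_{2n+1}$.

Let $B_G=T_GU_G$ and $B=TU$ be the Borel subgroups of $G$ and $H$ which fix the flag $\langle e_1\rangle\subset\dots\subset\langle e_1,\dots,e_n\rangle$. Let $Q=MN\subset H$ be the stabilizer of $\langle e_1,\dots,e_n\rangle$. Then $M=\GL_n$, with diagonal torus $T$. Write $U_k$ for the upper unipotent subgroup of $\GL_k$. The action on $\langle e_1,\dots,e_n,e\rangle$ identifies $U_G/N$ with $U_{n+1}$. For a non-trivial additive character $\psi$ we set
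\[
\psi_G(u)=\psi(u_{1,2}+\dots+u_{n,n+1}).
\]
After rescaling the quadratic form, every quasi-split $\SO_{2n+2}$ with a generic character arises in this way.

Fix a pinning of $H$ extending the usual one of $M$. It determines maximal compact subgroups $K_H$ at all places, and representatives for the Weyl group $\Omega=S_n\ltimes\{\pm1\}^n$. The longest elements of $\Omega$ and $S_n$ are $w_0=-1$ and $w_M$. At an archimedean place we extend the Cartan involution of $H$ to $G$, and let $K\supset K_H$ be the resulting maximal compact subgroup.

For $n=2$, the adjoint group of $G$ is $\PGU_{2,2}$ if $E$ is a field and $\PGL_4$ otherwise. The image of $H$ in it is $\PGSp_4$, and $Q$ becomes the Klingen parabolic.

\subsection{\texorpdfstring{$L$}{L}-factors}\label{ss:L}

Over a local field, an irreducible generic representation $\pi$ of $G$ is the Langlands quotient of the member $\pi_b$ of a family
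\begin{equation}\label{family}
\pi_\beta=\tau_1|\det|^{\beta_1}\times\dots\times\tau_k|\det|^{\beta_k}\rtimes\tau_0,\qquad\beta\in\C^k .
\end{equation}
Here $b_1>\dots>b_k>0$, and the $\tau_j$ are tempered and generic. We call $\pi$ \emph{nearly tempered} if all $b_j<1/2$.

For a character $\eta$, we use the local factors of Shahidi \cite{Sh90} for the standard representation. They satisfy
\[
\gamma(s,\pi\otimes\eta,\psi)=\varepsilon(s,\pi\otimes\eta,\psi)\frac{L(1-s,\pi\otimes\eta^{-1})}{L(s,\pi\otimes\eta)},
\]
and $L(s,\pi\otimes\eta)$ is the value at $\beta=b$ of
\[
L(s,\pi_\beta\otimes\eta)=L(s,\tau_0\otimes\eta)\prod_{j=1}^kL(s+\beta_j,\tau_j\otimes\eta)L(s-\beta_j,\tau_j^\vee\otimes\eta).
\]
At archimedean places they are the Artin factors. Tempered factors are holomorphic for $\re s>0$ \cite{CSh}. Hence $L(s,\pi\otimes\eta)$ is holomorphic for $\re s\geq1/2$ if $\pi$ is nearly tempered and $\eta$ is unitary.

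For $\Pi$ globally generic and cuspidal, put $\Lambda(s,\Pi\otimes\eta)=C^{s/2}\prod_vL(s,\Pi_v\otimes\eta_v)$. The constant $C>0$ is defined by $\varepsilon(s,\Pi\otimes\eta)=\varepsilon(1/2,\Pi\otimes\eta)C^{1/2-s}$. By \cite{Sh90}, the quotient $\Lambda(s,\Pi)/\Lambda(1-s,\Pi)$ is constant. For $n=2$, the standard $L$-function is the exterior square $L$-function.

\begin{lemma}\label{nearly}
The archimedean components of $\Pi$ are nearly tempered.
\end{lemma}

\begin{proof}
By \cite{CKPSS,CPSS}, $\Pi$ has a transfer to $\GL_{2n+2}$ which is compatible with the archimedean Langlands parameters and is an isobaric sum of unitary cuspidal representations. Its archimedean components are unitary and generic, so their exponents are less than $1/2$ in absolute value \cite{Vog}.
\end{proof}

\subsection{Principal series of \texorpdfstring{$H$}{H}}\label{ss:ps}

Here $F$ is local and $\psi$ is standard: it is unramified if $F$ is $p$-adic, and is $e^{2\pi i\operatorname{Tr}_{F/\R}}$ otherwise. For a character $\chi=(\chi_1,\dots,\chi_n)$ of $T$, let $I(\chi)$ be the space of $K_H$-finite vectors of $\mathrm{Ind}_B^H\chi$. Write $|\chi_i|=|\cdot|^{\re\chi_i}$. We call $\chi$ \emph{dominant} if $\re\chi_1\geq\dots\geq\re\chi_n\geq0$.

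A \emph{component} is a set $X=\{(\chi_i^0|\cdot|^{\lambda_i})_i:\lambda\in\C^n\}$ with $\chi^0$ unitary. Its regular functions are the Laurent polynomials in the $q^{-\lambda_i}$ if $F$ is $p$-adic, and the polynomials in $\lambda$ otherwise. The characters in the component of $1$ are called unramified. Let $\X$ be the union of the $\Omega$-translates of a component. Let $\cO$ be its ring of regular functions, and put $\cA=\cO^\Omega$. An \emph{exponential} is a function which on each component is $c\,e^{\ell(\lambda)}$, with $c\neq0$ and $\ell$ linear.

We may choose $X\subset\X$ and $\chi^0$ so that $\chi_i^0=\chi_j^0$ whenever $\chi_i^0(\chi_j^0)^{\pm1}$ is unramified, and $(\chi_i^0)^2=1$ whenever $(\chi_i^0)^2$ is unramified. The stabilizer of $X$ then fixes $\chi^0$ and is a product of symmetric and hyperoctahedral groups. So $\cA$ is a polynomial ring, possibly with some variables inverted. In particular $\cA$ is factorial.

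Let $\X^{\pm}$ be the set of $\chi\in\X$ with $\pm\re\chi_i\geq0$ for all $i$.

\begin{lemma}\label{orthant}
An element of $\cO$ without zeros on $\X^+\cup\X^-$ is a unit.
\end{lemma}

\begin{proof}
Work on one component. If $\nu$ has positive integer entries, the line $\lambda=z\nu$, $z\in\C$, lies in $\X^+\cup\X^-$. A Laurent polynomial with at least two terms restricts, for suitable $\nu$, to a Laurent polynomial in $q^{-z}$ with at least two terms. A non-constant polynomial restricts to a non-constant one for suitable $\nu$. In both cases there is a zero.
\end{proof}

The stabilizer of $\chi$ in $\Omega$ is generated by the reflections $s_\alpha$ with $\chi\circ\alpha^\vee=1$. Hence the $R$-groups are trivial, and the unitary principal series of $H$ and of its Levi subgroups are irreducible. So $I(\chi)$ is a standard module when $\chi$ is dominant.

Put $d(\chi)=d_M(\chi)d_N(\chi)$, where
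\[
d_M(\chi)=\prod_{i<j}L(1,\chi_i\chi_j^{-1}),\qquad d_N(\chi)=\prod_{i\leq j}L(1,\chi_i\chi_j).
\]
This is finite and non-zero at dominant points. Let $\mathcal J_\chi$ be the Jacquet integral on $I(\chi)$ attached to $\psi$ and the pinning. We also need the Jacquet integral along $M$,
\[
f^\psi(h)=\int_{U_n}f(w_Muh)\psi_G(u)\,du .
\]
Both integrals extend holomorphically to all $\chi$ and are non-zero operators for each $\chi$. They are regular in $\chi$ if $F$ is $p$-adic. See \cite{CS} and \cite[Ch.~15]{Wal}.

Let $R_w(\chi):I(\chi)\to I(w\chi)$ be the multiple of the standard intertwining operator $M_w(\chi)$ for which
\begin{equation}\label{norm}
d(w\chi)\,\mathcal J_{w\chi}\circ R_w(\chi)=d(\chi)\,\mathcal J_\chi .
\end{equation}
Then $R_{w'w}(\chi)=R_{w'}(w\chi)R_w(\chi)$. The formula for local coefficients \cite{Sh81,Sh90} shows that, up to a unit of $\cO$,
\[
R_w(\chi)=\prod_{\alpha>0,\ w\alpha<0}\frac{L(1,\chi\circ\alpha^\vee)}{L(0,\chi\circ\alpha^\vee)}\cdot M_w(\chi).
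\]
This is Langlands' normalization. We use the following properties.
\begin{enumerate}
\item[(R1)] $R_w$ is rational on each $K_H$-type. At dominant $\chi$ it is regular and non-zero, and $\ker R_{w_0}(\chi)$ is the unique maximal proper submodule of $I(\chi)$.
\item[(R2)] If $\chi$ is dominant and $w\chi=\chi$, then $R_w(\chi)=1$.
\item[(R3)] If $w\in S_n$, then $d_M(w\chi)(R_wf)^\psi=d_M(\chi)f^\psi$ and $d_N(w\chi)=d_N(\chi)$.
\end{enumerate}
Property (R1) follows from \cite[Theorem 2.1]{Art} and the Langlands classification. In (R2), an endomorphism of a standard module is a scalar, and \eqref{norm} shows that the scalar is $1$. In (R3), the two sides are proportional by uniqueness of Whittaker functionals on $M$. Since $\mathcal J_\chi(f)$ is an integral of $f^\psi$, the ratio is fixed by \eqref{norm}.

\section{The multivariable Rankin--Selberg integral}

\subsection{The choice of sections}

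We keep the notation of \S\ref{ss:ps}. A section $f=(f_\chi)_{\chi\in\X}$, with $f_\chi\in I(\chi)$, is \emph{flat} if its restriction to $K_H$ is constant on each component. It is \emph{regular} if it is a finite $\cO$-linear combination of flat sections. Define $(wf)_{w\chi}=R_w(\chi)f_\chi$. We call $f$ \emph{good} if $wf$ is regular for all $w\in\Omega$.

Let $\cH$ be the group algebra of $H(F)$ if $F$ is $p$-adic, and the algebra generated by $U(\mathfrak h)$ and $K_H$ otherwise. Good sections are stable under $\cO$, $\Omega$ and $\cH$. By (R1) we can clear denominators:
\begin{equation}\label{clear}
\text{if $f$ is regular and $\chi$ is dominant, then $af$ is good for some $a\in\cO$ with $a(\chi)=1$.}
\end{equation}

\begin{definition}
A good section $f$ is \emph{basic} if it is $\Omega$-invariant, $f_\chi\neq0$ for all $\chi\in\X$, and $\cA f\subset\cH f$.
\end{definition}

If $f$ is basic and $\chi$ is dominant, then $R_{w_0}(\chi)f_\chi=f_{\chi^{-1}}\neq0$. By (R1), $f_\chi$ therefore generates $I(\chi)$.

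\begin{proposition}\label{basic}
Every $\X$ carries a basic section. On the unramified component, the flat spherical section is basic.
\end{proposition}

\begin{proof}
\emph{Finite places.} The ring $\cA$ is a factor of the Bernstein centre of $H(F)$ \cite{Ber}, so $\cA f\subset\cH f$ for every regular $f$. The spherical section is invariant by \eqref{norm} and the Casselman--Shalika formula. In general, let $\cS$ be the space of invariant good sections. We must find one which vanishes nowhere.

Let $\chi$ be dominant. By \eqref{clear}, any vector of $I(\chi)$ is the value of a good section. Multiply this section by a function equal to $1$ at $\chi$ and to $0$ on the rest of $\Omega\chi$, and sum over $\Omega$. By (R2), the value at $\chi$ is multiplied by the order of the stabilizer. Hence evaluation $\cS\to I(\chi)$ is onto.

By (R1), the image of evaluation at an arbitrary $\chi\in\X$ is then a non-zero subrepresentation of $I(\chi)$. It has infinite dimension unless $I(\chi)$ contains a character of $H(F)$, which happens only on a finite set $Y\subset\X$.

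For $\cS'\subset\cS$ of finite dimension, the set where evaluation on $\cS'$ has rank at most $n$ is Zariski closed. Since $\X$ is noetherian, we can choose $\cS'$ so that this set lies in $Y$ and the rank is positive on $Y$. The pairs $(f,\chi)\in\cS'\times(\X\setminus Y)$ with $f_\chi=0$ form a variety of dimension at most $n+\dim\cS'-(n+1)$. Each point of $Y$ excludes a proper subspace of $\cS'$. So a general element of $\cS'$ vanishes nowhere.

\emph{Archimedean places.} We use the minimal $K_H$-type $\rho$. If $F=\C$, its extreme weights are the restrictions of the $\chi\in\X$ to $T\cap K_H$. If $F=\R$, then $K_H=\mathrm S(\mathrm O(n+1)\times\mathrm O(n))$, and $\rho$ is the representation $\wedge^k\C^n$ of $\mathrm O(n)$, where $k$ is the number of odd $\chi_i$. In both cases $\rho$ occurs once in each $I(\chi)$. A non-zero vector of $\rho$ thus determines a line of flat sections on each component.

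On these sections, each rank one intertwining operator is computed on a minimal type for $\mathrm{SL}_2(F)$. (For $F=\R$ only the weights $0,\pm1$ occur.) On a minimal type, the normalized operator is a non-zero constant. Hence $\Omega$ permutes the lines. The stabilizer of a component acts trivially on its line, by (R2) at the point $\chi^0$. We obtain an invariant flat section $f$ which vanishes nowhere.

It remains to show that $\cA f\subset\cH f$. For $F=\C$, the scalars by which $U(\mathfrak h)^{K_H}$ acts on the minimal type are exactly the polynomials invariant under the stabilizer of the component. This is a theorem of Zhelobenko; see \cite{Del}.

For $F=\R$, suppose that $\chi_1,\dots,\chi_k$ are the odd characters. Then $\cA$ is generated by the sums $\sum_{i\leq k}\lambda_i^{2j}$ and $\sum_{i\leq n}\lambda_i^{2j}$. Identify the non-compact part $\mathfrak p_H$ of $\mathfrak h$ with the $(n+1)\times n$ matrices $x$. A $K_H$-equivariant homogeneous polynomial map $p:\mathfrak p_H\to\mathrm{End}(\rho)$ gives an element of $\cH$ by symmetrization. This element multiplies $f$ by some $a\in\cA$. Modulo terms of lower degree, $a$ is the eigenvalue of $p(\lambda)$ on $e_1\wedge\dots\wedge e_k$. Take for $p(x)$ the derivation of $\wedge^k\C^n$ induced by $({}^txx)^j$, or the scalar $\operatorname{tr}({}^txx)^j$. The leading terms are then the generators above, and induction on the degree finishes the proof.
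\end{proof}

\subsection{Global integral and unfolding}

Let $F$ be a number field, and let $\chi$ be as in Theorem \ref{main2}. At each place, fix a basic section $f_v$ on the $\X$ which contains $\chi_v$. If $\chi_v$ is unramified, take the spherical one with value $1$ on $K_H$. Let $f_\bs$ be the tensor product of their values at $(\chi_{i,v}|\cdot|^{s_i-1/2})_i$. Write $\xi_F(s,\eta)=|D_F|^{s/2}\prod_vL(s,\eta_v)$, where $D_F$ is the discriminant, and set
\[
E^*(h,\chi,\bs)=\prod_{i<j}\xi_F(s_i-s_j+1,\chi_i\chi_j^{-1})\prod_{i\leq j}\xi_F(s_i+s_j,\chi_i\chi_j)\sum_{\gamma\in B(F)\backslash H(F)}f_\bs(\gamma h).
\]
For $n=2$, $\chi=1$ and $\bs=(s,z)$, this is the series $E_B^*$ of the introduction.

Over a local field, for a $\psi_G$-Whittaker function $W$ and a section $f$, define
\[
Z(W,f_\chi)=\int_{U\backslash H}W(h)f_\chi^\psi(h)\,dh,\qquad Z^*(W,f)(\chi)=d(\chi)Z(W,f_\chi).
\]
Changing $\psi$ translates $W$ and $f^\psi$ on the left by an element of $T$, and multiplies $Z$ by an exponential. So in local arguments we may take $\psi$ standard.

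\begin{proposition}\label{unfold}
Let $\varphi$ be a cusp form with Whittaker function $W_\varphi=\prod_vW_v$. For $\re\bs$ in a suitable open set, $I^*(\varphi,\chi,\bs)$ is the product of $\prod_vZ^*(W_v,f_v)$ and an exponential independent of $\varphi$.
\end{proposition}

\begin{proof}
Omit the normalizing factor. Unfolding along $Q$ gives
\[
\int_{M(F)N(\A)\backslash H(\A)}\varphi_N(h)\sum_{\gamma\in B(F)\backslash Q(F)}f_\bs(\gamma h)\,dh,
\]
where $\varphi_N$ is the constant term along $N$. Let $N'$ be the unipotent radical of the stabilizer of $\langle e_1,\dots,e_n\rangle$ in $G$. Then $MN'/N$ is the mirabolic subgroup of $\GL_{n+1}$. The function $\varphi_N$ is cuspidal on it: its constant term of type $(k,n+1-k)$ contains, as an inner integral, the constant term of $\varphi$ along the stabilizer of $\langle e_1,\dots,e_k\rangle$. The expansion of Piatetski-Shapiro and Shalika gives
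\[
\varphi_N(h)=\sum_{\gamma\in U_n(F)\backslash M(F)}W_\varphi(\gamma h).
\]
Collapse this sum and integrate over $U_n(F)\backslash U_n(\A)$. Only the open Bruhat cell of $M$ contributes, and we get $\int_{U(\A)\backslash H(\A)}W_\varphi f_\bs^\psi$. The usual gauge estimates justify these steps when the $s_i-s_{i+1}$ lie in a compact set and have large real part, and $\re s_n$ is large enough.
\end{proof}

The main local result is the following. Put $L(\pi,\chi)=\prod_iL(1/2,\pi\otimes\chi_i)$.

\begin{theorem}\label{local}
Let $F$ be a local field of characteristic zero, and let $\pi$ be an irreducible $\psi_G$-generic representation of $G(F)$. If $F$ is archimedean, assume that $\pi$ is nearly tempered. Let $f$ be a basic section on $\X$. There are a $K$-finite Whittaker function $W^\circ$ of $\pi$ and an exponential $u$ such that
\[
Z^*(W^\circ,f)(\chi)=u(\chi)L(\pi,\chi)\qquad(\chi\in\X).
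\]
For every $K$-finite $W$ and every good $f'$, the quotient $Z^*(W,f')/Z^*(W^\circ,f)$ lies in $\cO$. The quotients with $f'=f$ are exactly the elements of $\cA$.
\end{theorem}

The proof occupies \S\S\ref{ss:local}--\ref{ss:zeros}. We first deduce the global statements.

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{nearly}, Theorem \ref{local} applies at every place. At almost all places we may take $W_v^\circ$ to be the normalized spherical function, with $u=1$. This is the unramified computation of \cite{Gin,KapT}, combined with the Casselman--Shalika formula for $M$. Let $\varphi^\circ$ have Whittaker function $\prod_vW_v^\circ$. After rescaling $\varphi^\circ$, Proposition \ref{unfold} gives the formula in (1), and also (2).

If $\chi=1$, Langlands' functional equation says that $E^*$ is invariant under $\bs\mapsto(1-s_i)_i$. The product $\prod_i\Lambda(s_i,\Pi)$ is invariant up to a constant. Hence $e^{2\ell}$ is constant, and $\ell=0$.
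\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $n=2$ and pull back the $K$-finite forms of $\Pi$ to $G(\A)$. They form a direct sum of irreducible cuspidal representations. All generic characters of the adjoint group are conjugate, so one summand is globally $\psi_G$-generic. Its standard Langlands--Shahidi factors are the exterior square factors of $\Pi$. Apply Theorem \ref{main2} to this summand with $\chi=1$.
\end{proof}

\subsection{The local integrals}\label{ss:local}

For the rest of this section $F$ is local. For $t\in T$, put $y_i=t_i/t_{i+1}$, with $t_{n+1}=1$. Note that $\delta_{B_G}(t)=\delta_B(t)|\det t|$. Let $\pi$ be an admissible representation of finite length with a non-zero Whittaker functional. There is $\theta\geq0$ such that, for every $A$ and all $k\in K_H$,
\begin{equation}\label{gauge}
|W_v(tk)|\leq p_A(v)\,\delta_B^{1/2}(t)\,|\det t|^{1/2-\theta}\prod_i(1+|y_i|)^{-A}.
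\end{equation}
In the archimedean case $p_A$ is a continuous seminorm. If $\pi$ is nearly tempered, we may take $\theta<1/2$. Similarly, for $c<\min_i\re\chi_i$ and some $A'$,
\[
|f_\chi^\psi(tk)|\ll\delta_B^{1/2}(t)\,|\det t|^c\prod_i(1+|y_i|)^{A'},
\]
locally uniformly in $\chi$ and continuously in $f$. These are the standard bounds for Whittaker functions in terms of exponents; see \cite[\S6]{CS}, \cite[\S15.2]{Wal} and \cite{BP}.

\begin{lemma}\label{nonzero}
If all $\re\chi_i>\theta-1/2$, then $Z$ converges absolutely, is holomorphic in $\chi$, and is a non-zero invariant form on the $K$-finite vectors of $\pi\otimes I(\chi)$.
\end{lemma}

\begin{proof}
The bounds give convergence, holomorphy and continuity. So it suffices to prove non-vanishing on smooth vectors. Let $W'$ run through the $\psi_G^{-1}$-Whittaker functions of the principal series of $M$ induced from $\chi$. For $0\leq k\leq n$, put
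\[
Z_k(W,W')=\int_{U_k\backslash\GL_k}W(a)W'(a)|\det a|^{k-3n/2}\,da .
\]
These integrals converge by the same bounds, restricted to $y_{k+1}=\dots=y_n=1$.

Suppose that $Z=0$. Using sections supported on $Q$ times a shrinking neighbourhood of $1$ in the opposite unipotent radical, we get $Z_n=0$. Now assume that $Z_k=0$ with $k\geq1$. Let $x\in F^k$, and translate $W$ by a lift to $U_G$ of the element of $U_{k+1}$ with last column $x$. This multiplies $W(a)$ by $\psi(a_kx)$, where $a_k$ is the last row of $a$. Integration along the fibres of $a\mapsto a_k$ therefore gives an integrable function on $F^k$ with Fourier transform zero. This function is continuous away from $0$, and its value at $(0,\dots,0,1)$ is $Z_{k-1}(W,W')$. So $Z_{k-1}=0$. Finally $W(1)W'(1)=0$ for all $W$ and $W'$, which is false.
\end{proof}

We use the functional equation of Kaplan \cite{Kap15}, who proves over every local field of characteristic zero that the Rankin--Selberg $\gamma$-factor for $\SO_{2l}\times\GL_m$ is Shahidi's. Take $l=n+1$, $m=n$, and a unitary principal series of $\GL_n$. For $\pi$ irreducible and nearly tempered and $\chi$ unitary, his equation reads
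\begin{equation}\label{kaplan}
Z^*(W,w_0f)(\chi^{-1})=u_0(\chi)\prod_i\gamma(1/2,\pi\otimes\chi_i,\psi)\cdot Z^*(W,f)(\chi).
\end{equation}
Here $u_0$ is an exponential, whose value we do not need. It accounts for the choices of generic characters and Weyl representatives. Put
\[
\Psi(W,f)(\chi)=Z^*(W,f)(\chi)/L(\pi,\chi).
\]

\begin{lemma}\label{two}
Let $\pi$ be irreducible and nearly tempered, and let $f$ be good. Then $\Psi(W,f)$ extends holomorphically to a neighbourhood of $\X^+\cup\X^-$. There is an exponential $u_1$ such that
\begin{equation}\label{fe}
\Psi(W,w_0f)(\chi^{-1})=u_1(\chi)\Psi(W,f)(\chi).
\end{equation}
If $f$ is basic, the functions $\Psi(W,f)$ with $W$ $K$-finite have no common zero on $\X^+\cup\X^-$.
\end{lemma}

\begin{proof}
At a dominant point, $d(\chi)$ and $L(\pi,\chi)$ are finite and non-zero, and a basic section generates $I(\chi)$. So holomorphy and non-vanishing there follow from Lemma \ref{nonzero}. By (R3), $\Psi(W,wf)(w\chi)=\Psi(W,f)(\chi)$ for $w\in S_n$, which gives both assertions on $\X^+$. On the unitary axis $\X^+\cap\X^-$, equation \eqref{fe} is \eqref{kaplan}. It then provides the extension to $\X^-$ and the non-vanishing there.
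\end{proof}

\subsection{Computation at finite places}

Let $F$ be $p$-adic. We let $\pi$ vary in the family \eqref{family}, parametrized by the torus $\cB$ with coordinates $q^{-\beta_j}$. The Jacquet integral spans the space of Whittaker functionals on each $\pi_\beta$. For a regular section $v$ of the family, the values $W_v(g)$ are regular on $\cB$ \cite{CS,Sh81}.

For $\beta=b$, the $W_v$ are the Whittaker functions of $\pi$. For unitary $\beta$, they are those of the generic summand of $\pi_\beta$, which is tempered and has $L$-factors $L(s,\pi_\beta\otimes\eta)$.

\begin{proposition}\label{padic}
If $f$ is good, then $\Psi(W_v,f)$ is a regular function on $\cB\times\X$.
\end{proposition}

\begin{proof}
Work on one component, and grade Laurent polynomials in $x_i=q^{-\lambda_i}$ by total degree. For each $h$, the function $d_M(\chi)f_\chi^\psi(h)$ is regular. Indeed, it is regular wherever $d_M$ is finite, and by (R3) we may move any point into that region.

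By the Iwasawa decomposition, $Z$ is a sum over elements $\varpi^mk$, where $\varpi$ is a uniformizer, $m\in\mathbf Z^n$, and $k$ lies in a finite subset of $K_H$. On the support of $W_v$ all the $m_i$ are bounded below, uniformly in $\beta$. For a flat section, $f^\psi_\chi(\varpi^mk)$ is homogeneous of degree $\sum m_i$, while $d_M$ is homogeneous of degree $0$. So for our $f$, all terms of $d_Mf_\chi^\psi(\varpi^mk)$ have degree $\sum m_i+O(1)$. Finally, $d_N$ is a power series in the $x_i$, and $L(\pi_\beta,\chi)^{-1}$ is a polynomial in them. Therefore, in the domain of convergence,
\[
\Psi(W_v,f)=\sum_{j\geq j_0}\Psi_j ,
\]
where $\Psi_j$ is regular in $(\beta,\chi)$ and homogeneous of degree $j$.

For unitary $\beta$, the series converges on $|x_i|=1$. Compare it with the corresponding series for $w_0f$ by means of \eqref{fe}, in which $u_1$ is a monomial. We find that $\Psi_j(\beta,\cdot)=0$ for all $j$ beyond a bound $j_1(\beta)$. The unitary points of $\cB$ are not covered by countably many proper subvarieties. So a single bound $j_1$ works on a Zariski dense set of $\beta$, and $\Psi_j=0$ for $j>j_1$.
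\end{proof}

\subsection{Computation at archimedean places}

Let $F$ be $\R$ or $\C$. The orbit $Ke\simeq K/K_H$ is a sphere in a Euclidean space $V_1\subset V$. For $F=\R$, the space $V_1$ is the definite summand containing $e$. For $F=\C$, it is a real form of $V$. There are coordinates $z_0,\dots,z_n$ on $V_1$, each real or complex, in which $T_G\cap K$ consists of all coordinatewise multiplications by scalars of absolute value one.

For $x\in\mathfrak{so}(V)$, let $x_H$ be its projection to $\mathfrak{so}(e^\perp)$. Cramer's rule gives
\begin{equation}\label{cramer}
\det(\zeta-x_H)=\det(\zeta-x)\,\frac{((\zeta-x)^{-1}e,e)}{(e,e)} .
\end{equation}
Let $D_1,\dots,D_n\in U(\mathfrak h)$ be the symmetrizations of the non-constant coefficients of this polynomial in $\zeta$. If $F=\C$, we use one of the two factors of the complexified Lie algebra. The $D_i$ are central, and on each component they act on $I(\chi)$ by algebraically independent polynomials in $\lambda$. Put $\C[D]=\C[D_1,\dots,D_n]$.

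\begin{lemma}\label{fg}
Let $\pi$ be an irreducible $(\mathfrak g,K)$-module. Each $K_H$-isotypic component of $\pi$ is finitely generated over $\C[D]$.
\end{lemma}

\begin{proof}
Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ and choose a $K$-stable good filtration on $\pi$. Then $\operatorname{gr}\pi$ is finitely generated over $\C[\mathfrak p]$. By Hilbert's theorem, its $K_H$-isotypic components are finitely generated over $\C[\mathfrak p]^{K_H}$.

The group $K_H$ has index two in a maximal compact subgroup of $\mathrm O(e^\perp)$. By the first fundamental theorem for orthogonal groups, the invariants of this larger group on $\mathfrak p$ are generated by the functions $\operatorname{tr}x^{2j}$ and $(x^{2j}e,e)$. By \eqref{cramer}, these are polynomials in the symbols of the $D_i$ and of central elements of $U(\mathfrak g)$. So $\C[\mathfrak p]^{K_H}$ is finite over the algebra generated by those symbols. The centre of $U(\mathfrak g)$ acts on $\pi$ by scalars, and the lemma follows.
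\end{proof}

For a component $X$, let $I_X$ be the space of rational sections over $X$. It is a vector space over the function field $\C(X)$. For a $(\mathfrak g,K)$-module $\pi$, let $m(\pi,X)$ be the dimension over $\C(X)$ of the coinvariants $(\pi\otimes I_X)_{\mathfrak h,K_H}$. No continuity is involved in this definition, so the next lemma is not covered by \cite{SZ}.

\begin{lemma}\label{algone}
If $\pi$ is irreducible, then $m(\pi,X)\leq1$ for every $X$.
\end{lemma}

\begin{proof}
By Casselman's theorem, $\pi$ is a quotient of a principal series. We may therefore assume instead that $\pi$ is a principal series. Lemma \ref{nonzero}, applied to its Jacquet integral, gives $m(\pi,X)\geq1$ for every $X$.

Let $\cF$ be a finite-dimensional algebraic representation of $G$, viewed as a real group, and put $\pi'=\pi\otimes\cF$. Let $\pi'_j$ be the space of $v\in\pi'$ such that $k\mapsto kv$ is a polynomial of degree at most $2j$ in $ke$. These spaces exhaust $(\pi')^{K_H}$. By \eqref{cramer}, $\mathrm{Ad}(k)D_i$ is quadratic in $ke$. Hence $D_i\pi'_j\subset\pi'_{j+1}$.

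As a $K$-module, $\pi'$ is a sum of $\dim\cF$ representations induced from characters of $T_G\cap K$. The polynomials on the sphere which transform by a given character are the products of one fixed monomial in the $z_i,\bar z_i$ with polynomials in $|z_1|^2,\dots,|z_n|^2$. Therefore
\[
\dim\pi'_j\leq\dim\cF\cdot\binom{n+j}{n}.
\]
If $r$ vectors of $\pi'_c$ are linearly independent over $\C[D]$, then $\dim\pi'_{c+j}\geq r\binom{n+j}n$. Letting $j\to\infty$, we see that $(\pi')^{K_H}$ has rank at most $\dim\cF$ over $\C[D]$.

Let $X_0$ be the unramified component. The spherical section generates $I_{X_0}$, because it generates the fibre at a dominant point. So the coinvariants of $\pi'\otimes I_{X_0}$ are a quotient of $(\pi')^{K_H}\otimes_{\C[D]}\C(X_0)$, and $m(\pi',X_0)\leq\dim\cF$.

The module $\cF\otimes I_{X_0}$ has a filtration with quotients $\cF_\mu\otimes I_{\mu X_0}$, where the $\cF_\mu$ are the weight spaces of $T$. It splits, because distinct weights give distinct infinitesimal characters over the function field. Thus
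\[
\sum_\mu\dim\cF_\mu\cdot m(\pi,\mu X_0)=m(\pi',X_0)\leq\dim\cF .
\]
Every $m(\pi,\mu X_0)$ is at least $1$, so all are equal to $1$. Since $T$ is split, every component is of the form $\mu X_0$ for some $\cF$ and $\mu$.
\end{proof}

\begin{lemma}\label{growth}
Let $\pi$ be irreducible and nearly tempered, $W$ $K$-finite, and $f$ good. Let $\mu\in i\R^n$ and $\nu_1>\dots>\nu_n>0$. On the line $\lambda=\mu+z\nu$ in any component, $\Psi(W,f)$ is an entire function of $z$ of order at most $3/2$.
\end{lemma}

\begin{proof}
It is entire by Lemma \ref{two}. Below, $C$ denotes constants independent of $z$. If $\re z>0$, the integral defining $f^\psi_\chi$ converges absolutely. The Gindikin--Karpelevich formula then gives
\[
|f_\chi^\psi(tk)|\leq C(1+|z|)^C\Bigl(1+\frac1{\re z}\Bigr)^C\delta_B^{1/2}(t)\prod_i|t_i|^{\nu_{n+1-i}\re z}.
\]
The last product is at most $\prod_i(1+|y_i|)^{C|z|}$.

Multiplication of $W_v(t)$ by the real or imaginary part of $y_i$ is effected by applying a root vector to $v$. A $K$-finite vector is analytic. So for a fixed continuous seminorm $p$ and monomials $Y$ of degree $j$ in a basis of $\mathfrak g$, we have $p(Ykv)\leq C^{j+1}j!$, uniformly in $k\in K$. For our vector, \eqref{gauge} therefore holds with $p_A(v)$ replaced by $(CA)^{CA}$, for all $A\geq1$.

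Take $A$ of size $C(1+|z|)$, and apply Stirling's formula to $d(\chi)/L(\pi,\chi)$. For $\re z>0$ we get
\[
\log|\Psi(W,f)|\leq C(1+|z|)^{3/2}+C\log(1+|\re z|^{-1}).
\]
By \eqref{fe}, the same bound holds for $\re z<0$. The left side is subharmonic, and the last term has bounded mean on discs of radius one. So that term may be dropped.
\end{proof}

\begin{proposition}\label{arch}
Let $\pi$ be irreducible and nearly tempered. There is an exponential $u_2$ such that $u_2^{-1}\Psi(W,f')\in\cO$ for all $K$-finite $W$ and all good $f'$.
\end{proposition}

\begin{proof}
Work on one component, in a neighbourhood of $\X^+\cup\X^-$. By Lemma \ref{algone}, all the functions $\Psi(W,f')$ are rational multiples of one of them. Let $f$ be basic. By Lemma \ref{fg}, the functions $\Psi(W,f)$ span a finitely generated $\C[\lambda]$-module. So this module has generators $p_1\Phi,\dots,p_r\Phi$, where $\Phi$ is meromorphic and the $p_j$ are polynomials without a common factor.

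The function $\Phi$ is holomorphic outside the common zeros of the $p_j$. These have codimension at least two, so $\Phi$ is holomorphic. By Lemma \ref{two}, the $p_j\Phi$ have no common zero on $\X^+\cup\X^-$. In particular $\Phi$ has no zero there.

On a line as in Lemma \ref{growth}, some $p_j$ is not identically zero. So $\Phi$ restricts to an entire function of order at most $3/2$ without zeros. By Hadamard's theorem, $\log\Phi$ is affine on the line. Hence the Hessian of $\log\Phi$ at any $\mu\in i\R^n$ vanishes on an open cone of directions $\nu$, and is therefore zero. It follows that $\Phi$ is an exponential, which we call $u_2$.

Each $u_2^{-1}\Psi(W,f')$ is now a rational function without poles on $\X^+\cup\X^-$. By Lemma \ref{orthant}, its denominator is a unit.
\end{proof}

\subsection{Common zeros and the proof of Theorem \ref{local}}\label{ss:zeros}

We treat all places together. If $F$ is $p$-adic, let $W$ range over the families $W_v$, and put $P(W,f')=\Psi(W,f')$. If $F$ is archimedean, let $\cB$ be the single point $b$, let $W$ range over the $K$-finite Whittaker functions, and put $P(W,f')=u_2^{-1}\Psi(W,f')$. By Propositions \ref{padic} and \ref{arch}, these functions are regular on $\cB\times\X$ when $f'$ is good. Let $\mathfrak a$ be the ideal which they generate.

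\smallskip
\emph{Step 1. On each component, $\mathfrak a$ has greatest common divisor $1$.}
Let $g$ be the greatest common divisor. If $F$ is archimedean, $g$ is a unit by Lemmas \ref{two} and \ref{orthant}. If $F$ is $p$-adic, the same lemmas show that $g(\beta,\cdot)$ is a monomial for each unitary $\beta$. These $\beta$ are Zariski dense, so $g$ is the product of a monomial in the $q^{-\lambda_i}$ and a function $g_0(\beta)$. By Lemma \ref{nonzero}, applied to $\pi_\beta$ with all $\re\chi_i$ large, $g_0$ vanishes nowhere.

\smallskip
\emph{Step 2. For each $w\in\Omega$ there is a unit $c_w$ on $\cB\times\X$ such that}
\begin{equation}\label{allw}
P(W,wf')(\beta,w\chi)=c_w(\beta,\chi)\,P(W,f')(\beta,\chi)\quad\text{for all $W$ and $f'$.}
\end{equation}
For irreducible representations of $G$ and $H$, the space of invariant bilinear forms, continuous in the archimedean case, has dimension at most one \cite{AGRS,Wald,SZ}. Apply this for unitary $\chi$ and, in the $p$-adic case, unitary $\beta$. Such points are Zariski dense, so \eqref{allw} holds with a rational function $c_w$. Then $w^*\mathfrak a=c_w\mathfrak a$. Both $\mathfrak a$ and $w^*\mathfrak a$ have greatest common divisor $1$, so $c_w$ is a unit.

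\smallskip
\emph{Step 3. If $\chi$ is dominant, then $P(W,f)(b,\chi)\neq0$ for some $W$.}
In the archimedean case this is Lemma \ref{two}. Let $F$ be $p$-adic. Let $\cO_y$ be the local ring of $\cB\times\X$ at $y=(b,\chi)$, with maximal ideal $\mathfrak m$, and let $\mathfrak a_y=\mathfrak a\cO_y$. By \eqref{clear}, $P$ extends to all regular sections $f'$, with values in $\mathfrak a_y$. It is $H$-invariant and linear over the regular functions. So it induces an $H$-invariant surjection
\[
\pi_b\otimes I(\chi)\longrightarrow\mathfrak a_y/\mathfrak m\mathfrak a_y .
\]

We now use \cite[Proposition 1.3]{MW}. It concerns representations of $G$ and $H$, possibly reducible, which are induced from irreducible tempered data with weakly decreasing non-negative exponents. It says that their space of invariant bilinear forms has dimension equal to the Gross--Prasad multiplicity of the two tempered orthogonal parts, which is at most one. Both $\pi_b$ and $I(\chi)$ have this form.

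Hence $\dim\mathfrak a_y/\mathfrak m\mathfrak a_y\leq1$. By Nakayama's lemma $\mathfrak a_y$ is principal, and Step 1 gives $\mathfrak a_y=\cO_y$. Thus the value of $P$ at $y$ is a non-zero invariant form on $\pi_b\otimes I(\chi)$. Since $f_\chi$ generates $I(\chi)$, the claim follows.

\smallskip
\emph{Step 4. Construction of $W^\circ$.}
Let $\mathfrak b\subset\cO$ be the space of functions $P(W,f)(b,\cdot)$, for our fixed basic section $f$. Because $\cA f\subset\cH f$ and $P$ is invariant, $\mathfrak b$ is an $\cA$-module. It is finitely generated, since $\cO$ is finite over $\cA$. As $f$ is $\Omega$-invariant, \eqref{allw} shows that all elements of $\mathfrak b$ transform under $\Omega$ by the same units.

A maximal ideal $\mathfrak n$ of $\cA$ corresponds to an $\Omega$-orbit in $\X$, and this orbit contains a dominant point. By Step 3, some $p\in\mathfrak b$ is non-zero at that point, and hence on the whole orbit. For any $p'\in\mathfrak b$, the quotient $p'/p$ is invariant and regular along the orbit, so it lies in $\cA_{\mathfrak n}$. Thus $\mathfrak b_{\mathfrak n}$ is free on $p$, and $\mathfrak b$ is an invertible $\cA$-module.

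Since $\cA$ is factorial, $\mathfrak b=\cA p^\circ$ for some $p^\circ=P(W^\circ,f)(b,\cdot)$. The elements of $\mathfrak b$ have no common zero, so $p^\circ$ is a unit of $\cO$, and in particular an exponential. Together with Propositions \ref{padic} and \ref{arch}, this proves all the assertions of Theorem \ref{local}.\qed

\section{Residues and the completed degree 5 \texorpdfstring{$L$}{L}-function}

Let $F$ be a number field, and take $n=2$ and $\chi=1$. Let $P$ now denote the Siegel parabolic of $\PGSp_4$. Let $E_P(h,s)$ be the Eisenstein series of the spherical section which transforms by $\delta_P^{(s+1)/3}$. Put $E_P^*(h,s)=\xi_F(s+1)\xi_F(2s)E_P(h,s)$ and
\[
J^*(\varphi,s)=\int_{\PGSp_4(F)\backslash\PGSp_4(\A)}E_P^*(h,s)\,\varphi(h)\,dh .
\]
We take the same residue as in \cite[\S4]{CG}, keeping track of the constants.

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\kappa=\Res_{s=1}\xi_F(s)$. The part of the Borel series summed over $B(F)\backslash P(F)$ is the spherical Eisenstein series $E(g,z)$ of $\GL_2$. The constant term of $\xi_F(2z)E(g,z)$ is $\xi_F(2z)y^z+\xi_F(2z-1)y^{1-z}$. So its residue at $z=1$ is the constant $\kappa/2$. It follows that
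\[
\Res_{z=1}E_B^*(h,s,z)=\tfrac{\kappa}{2}\,\xi_F(s)\,E_P^*(h,s).
\]
Since $\varphi^\circ$ decreases rapidly, we may take the residue under the integral in Theorem \ref{main1}. This shows that $\Lambda(z,\Pi,\wedge^2)$ has at most a simple pole at $z=1$. Its residue is $\kappa\Lambda_5(1)$, and therefore
\[
\tfrac\kappa2\,\xi_F(s)\,J^*(\varphi^\circ,s)=\kappa\,\Lambda_5(1)\,\Lambda(s,\Pi,\wedge^2).
\]
This is the required formula.

Suppose that $\Pi$ occurs in the theta lift of $\sigma$. By \cite[Theorem 3.6]{Mor} and \cite[Theorem 4.1]{FM}, for $\Sigma$ large enough the function
\[
L^\Sigma(s,\Pi,\wedge^2)=\zeta_F^\Sigma(s)\,L^\Sigma(s,\sigma,\mathrm{std}\otimes\chi_{E/F})
\]
has a pole at $s=1$. Local $L$-factors have no zeros, so $\Lambda(s,\Pi,\wedge^2)$ also has a pole there. Hence $\Lambda_5(1)\neq0$.
\end{proof}

\end{document}
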